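\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cX}{\mathscr{X}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\kbar}{\overline{k}}
\DeclareMathOperator{\New}{New}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{thm}{Theorem}
\newtheorem*{theorem}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
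\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[New algebraic points over function fields]{New Algebraic Points on Curves over Function Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Khawaja and Siksek conjecture that a hyperbolic curve over a number field has no new integral points over $100\%$ of the extensions of any given degree $n$. We prove the analogue, for all hyperbolic curves, over every global function field whose characteristic is large in terms of $n$ alone. In fact, the degree $n$ integral points on a curve of Euler characteristic $\chi<0$ generate only $O(T^{n/(2n-\chi)+\varepsilon})$ extensions of discriminant at most $T$. For a prescribed Galois group $G \subseteq S_n$ we save a power of $T$ on Malle's prediction, assuming that the characteristic exceeds $n$ and the constant field $\F_q$ is large in terms of $n$. With a theorem of Landesman and Levy, this gives the conjecture over $\F_q(t)$ for every $G$.
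\end{abstract}

\maketitle

\section{Introduction}
Fix a global field $K$, and a finite non-empty set $S$ of places that includes any archimedean ones. Consider a curve $X=C-D$ over $K$, where $C$ is smooth, projective and geometrically irreducible of genus $g$, and the divisor $D$ consists of $r \ge 0$ distinct geometric points. Such a curve is \textbf{hyperbolic} when $\chi(X)=2-2g-r$ is negative. A \textbf{model} of $X$ is a separated $\OO_{K,S}$-scheme $\cX$ of finite type with generic fibre $X$. For a finite separable extension $L/K$, the \textbf{new points} over $L$ are the elements of
\[
\cX(\OO_{L,S})_{\mathrm{new}} \; = \; \{P \in \cX(\OO_{L,S}) \; : \; K(P)=L\}.
\]
The examples to keep in mind are
\begin{itemize}[leftmargin=5mm]
\item rational points on complete curves of genus at least $2$;
\item solutions of the $S$-unit equation, for which $X=\PP^1-\{0,1,\infty\}$;
\item integral points on an elliptic curve with its origin removed.
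\end{itemize}
A \textbf{degree $n$ family} is specified by a list of transitive subgroups of $S_n$ and by finitely many local conditions, each prescribing the \'etale algebra $L \otimes_K K_v$ at one place $v$. Its members are the separable degree $n$ extensions $L/K$, up to isomorphism, that satisfy the local conditions and have Galois group in the list. We order them by the norm $\lvert \Delta_L \rvert$ of the relative discriminant. Khawaja and Siksek \cite{KS} proposed the following statistical form of the Diophantine stability of Mazur and Rubin \cite{MR}. They state it for number fields, with $S$ the set of infinite places.

\begin{conj}\label{conj}
Let $\cX$ be a model of a hyperbolic curve over $K$, and let $\cF$ be a family of degree $n \ge 2$. Then $\cX(\OO_{L,S})_{\mathrm{new}}$ is empty for $100\%$ of $L \in \cF$.
\end{conj}

The closest earlier results all concern number fields.
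\begin{enumerate}[(I),leftmargin=9mm]
\item The paper \cite{KS} treats the unit equation for $n=3$. It also treats many covers of $\PP^1$ of degree $n=2$, $3$, under a Galois condition on the branch points. Mocanu and \c{T}urca\c{s} \cite{MT} carry this method over to covers of elliptic curves.
\item Barcau and \c{T}urca\c{s} \cite{BT} settle the case $n=2$ for all complete curves.
\item The sequel \cite{KS2} deduces further cases from the $abc$ conjecture and Malle's conjecture, using work of Granville \cite{Granville}. In these cases the degree $n$ points lie in finitely many pencils.
\end{enumerate}
These methods do not reach the situation where $n$ is large compared with the genus, so that the degree $n$ points move in linear systems of large dimension. The obstacle is not only the need for a height bound. For a genus $2$ curve over $\mathbb{Q}$ with a rational point, Vojta's conjectural inequality for the curve leaves about $T^2$ quintic points as candidates for having discriminant at most $T$, whereas there are only $O(T)$ quintic fields in that range.

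\medskip

We treat all degrees and all hyperbolic curves over function fields. From now on $K$ is a global function field of characteristic $p$ with constant field $k=\F_q$, and $\cX$ is a model of a hyperbolic curve $X/K$. Let $\New(n,T)$ be the number of degree $n$ extensions $L/K$ with $\lvert \Delta_L \rvert \le T$ over which $\cX$ has a new point. Let $\New(G,T)$ be the number of these whose Galois group is the transitive subgroup $G \subseteq S_n$. Implied constants may depend on $K$, $S$, $\cX$, $n$ and $\varepsilon$.

\begin{thm}\label{thm:main}
Let $n \ge 2$ and $\varepsilon>0$. There is a constant $p_0(n,\varepsilon)$ such that, for every $K$ of characteristic $p \ge p_0(n,\varepsilon)$ and every $\cX$,
\[
\New(n,T) \; = \; O\left(T^{\frac{n}{2n-\chi(X)}+\varepsilon}\right).
\]
\end{thm}

For $n=2$ and $X$ complete the fraction is $1/(g+1)$, which is the exponent that Granville \cite{Granville} predicts for hyperelliptic curves over $\mathbb{Q}$. In general the fraction is less than $1/2$, and no smaller constant works for all $n$ (see the remark in Section~\ref{sec:proofs}). An elementary lower bound for the number of extensions now gives the following.

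\begin{cor}\label{cor:main}
Let $K$ be any global function field whose characteristic is sufficiently large in terms of $n$. Then every hyperbolic curve over $K$ has no new integral points over $100\%$ of the degree $n$ extensions of $K$. More generally, Conjecture~\ref{conj} holds for every degree $n$ family whose list of groups includes $S_n$, whatever the local conditions.
\end{cor}

For the other Galois groups, let $a(G)$ be the minimum of $n-\#\{\text{orbits of }\sigma\}$ over $1 \ne \sigma \in G$. Malle's conjecture predicts $T^{1/a(G)+o(1)}$ extensions with group $G$.

\begin{thm}\label{thm:group}
Let $n \ge 2$. There are constants $q_0(n)$ and $\delta(n)>0$ such that, if $p>n$ and $q \ge q_0(n)$, then for every $\cX$ and every transitive $G \subseteq S_n$,
\[
\New(G,T) \; = \; O\left(T^{1/a(G)-\delta(n)}\right).
\]
\end{thm}

\begin{cor}\label{cor:group}
Let $K=\F_q(t)$, where $p>n$ and $q$ is sufficiently large in terms of $n$. Then Conjecture~\ref{conj} holds for every hyperbolic curve and every degree $n$ family without local conditions.
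\end{cor}

The thresholds above do not depend on the curve. This uniformity rests on the next theorem, which holds for all $q$.

\begin{thm}\label{thm:large}
If $p>n$ then $\New(n,T)=O\left(T^{48n^4/\lvert \chi(X) \rvert}\right)$.
\end{thm}

Corollary~\ref{cor:main} can be applied to all the curves $X_0(M)$ at once.

\begin{cor}\label{cor:modular}
Let $K=\F_q(t)$, with $p$ sufficiently large in terms of $n$. For $100\%$ of the degree $n$ extensions $L/K$ with group $S_n$ the following holds. If a non-isotrivial elliptic curve over $L$ has an $L$-rational cyclic subgroup of order $M$ prime to $p$, then $X_0(M)$ has genus at most $1$.
\end{cor}

We prove nothing about the conjecture over number fields. Over small constant fields we treat only curves with $\lvert \chi(X) \rvert$ large.

\medskip

The main idea is that a point on a hyperbolic curve forces many algebraic relations among the branch points of the field it generates. Section~\ref{sec:height} proves a height inequality, which shows that at a positive proportion of the branch points the derivative of the point has a pole. In Section~\ref{sec:branch} we deduce that a positive proportion of the branch points are algebraic over the remaining ones. Section~\ref{sec:count} turns this into a count over $\F_q$, losing a factor that depends on $n$ and $\chi(X)$. Section~\ref{sec:large} proves Theorem~\ref{thm:large}, which removes the dependence on $\chi(X)$. The other proofs are completed in Section~\ref{sec:proofs}, and Section~\ref{sec:future} lists some open problems.

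\section{Bounding heights by discriminants}\label{sec:height}
For the rest of the paper $p>n$, so all extensions of degree at most $n$ are separable and tame. Write $K=k(B)$, with $B$ smooth and projective of genus $g_B$, and put
\[
\kappa=-\chi(X) \ge 1, \qquad \mu=\kappa+2n .
\]
Fix $t \in K-K^p$. By resolution of singularities, $C$ is the generic fibre of a morphism $V \to B$, where $V$ is a smooth projective surface over $k$ and the closure $\cD$ of $D$ is smooth. Enlarging $S$ only creates more integral points. So we may suppose that, over $U=B-S$, the map $t : U \to \Aff^1$ is \'etale, $V$ is smooth, $\cD$ is \'etale, and $\cX=V_U-\cD$. Let $\cE=\Omega^1_{V/k}(\log \cD)$. On $C$ there is an exact sequence
\begin{equation}\label{eqn:KS}
0 \to \OO_C\, dt \to \cE_C \to \omega_C(D) \to 0 .
\end{equation}

For a field $\Lambda \supseteq k$ let $K_\Lambda$ be the function field of $B_\Lambda$. Suppose $\Lambda$ is perfect. A closed point $P$ of $X \otimes_K K_\Lambda$, with residue field $L$, determines a cover $\pi : Y \to B_\Lambda$ with function field $L$ and a morphism $P : Y \to V$. We call $P$ a \textbf{point of $\cX$ over $\Lambda$} if $\deg \pi \le n$ and $P(\pi^{-1}U) \subseteq \cX$. Let $R$ be the ramification divisor of $\pi$, and put
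\[
N(P)=N(L)=\deg R, \qquad h(P)=\deg P^* \det \cE ,
\]
with degrees taken over $\Lambda$. Thus $\lvert \Delta_L \rvert=q^{N(L)}$ when $\Lambda=k$. \emph{All terms $O(1)$ are independent of $P$ and of $\Lambda$.}

We use the following standard fact repeatedly. If a line bundle on $V$ is ample on the generic fibre, then its pullback by $P$ has degree at least $-O(1)$. Indeed, some power of it is generated on the generic fibre by finitely many sections. These extend to $V$ with poles along finitely many fibres, and one of them does not vanish at $P$. The same holds for any projective $B$-scheme in place of $V$.

The derivative of $P$ is a map $dP : P^*\cE \to \Omega^1_{Y/\Lambda}(\pi^{-1}S)$. Its image is a line bundle $\cQ$. Over $U$ this contains $dt$, and so equals $\OO_Y(\Xi)\,dt$ for a divisor $\Xi=\Xi(P)$ supported over $U$ with $0 \le \Xi \le R$. In other words, $\Xi$ is the polar divisor of $dP/dt$ over $U$. By tameness $dt$ has bounded order at the points above $S$. Hence
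\begin{equation}\label{eqn:taut}
\deg \cQ \; \le \; \deg \Xi+O(1) \; \le \; N(P)+O(1).
\end{equation}

Height bounds derived from \eqref{eqn:KS} and Frobenius descent are classical; see Szpiro \cite{Szpiro}, Martin-Deschamps \cite{MD}, Vojta \cite{Vojta} and Kim \cite{Kim}. We include proofs because we need punctures, and because we need $\deg \Xi$ in place of $N(P)$.

\begin{lem}\label{lem:ample}
If \eqref{eqn:KS} does not split, then $\OO(5\kappa) \otimes (\det \cE_C)^{-1}$ is ample on the surface $\PP(\cE_C)$ of rank one quotients of $\cE_C$.
\end{lem}
\begin{proof}
We work over $\overline{K}$, where the sequence remains non-split. We claim that for a finite map $\rho$ from a smooth curve to $C$, every line bundle quotient of $\rho^*\cE_C$ has degree at least $\deg(\rho)/4$.

Let $\cE_j$ be the pullback of $\cE_C$ by the $j$-th power of Frobenius. If every $\cE_j$ is semistable then so is $\rho^*\cE_C$, since separable pullback preserves semistability, and the claim follows. Otherwise let $\cE_j$ be the first that is not semistable. It is an extension $0 \to \cM \to \cE_j \to \cM' \to 0$ of line bundles, where $\deg \cM>\deg \cM'$ and the two degrees sum to $p^j \kappa$.

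If $j=0$ then $\cM \to \omega_C(D)$ is non-zero and is not an isomorphism, so $\deg \cM' \ge 1$. If $j \ge 1$ then $\cM$ does not descend to $\cE_{j-1}$. By Cartier descent \cite[Theorem 5.1]{Katz}, the canonical connection then induces a non-zero map $\cM \to \cM' \otimes \omega_C$, so $\deg \cM' \ge (p^j-1)\kappa/2$. In both cases $\deg \cM' \ge p^j/4$. The $p^j$-th power of a line bundle quotient of $\rho^*\cE_C$ receives a non-zero map from $\rho^*\cM$ or $\rho^*\cM'$. This proves the claim.

Let $\xi$ be the class of $\OO(1)$ and $f$ the class of a fibre. The claim says that $\xi-f/4$ is nef. As $\xi+cf$ is ample for large $c$, the class $\xi-f/5$ is ample.
\end{proof}

\begin{prop}\label{prop:height}
There is a finite list of hyperbolic curves over $K$, containing $X$ and all with the same $g$ and $r$, such that the following holds once $S$ is large enough. For every point over a perfect field $\Lambda$ on a curve in the list, there is a point $P$ over $\Lambda$ on a curve in the list which has the same residue field and satisfies
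\begin{equation}\label{eqn:height}
h(P) \; \le \; 5\kappa \deg \Xi(P)+O(1) \; \le \; 5\kappa N(P)+O(1).
\end{equation}
\end{prop}
\begin{proof}
The quotient $\cQ$ lifts $P$ to a map $Y \to \PP(\cE)$. If \eqref{eqn:KS} does not split, then \eqref{eqn:height} holds for all $P$, by Lemma~\ref{lem:ample} and \eqref{eqn:taut}.

A splitting of \eqref{eqn:KS} is a derivation $\nabla$ of $\OO_C$ that extends $d/dt$ and preserves the ideal of $D$. Since $T_C(-D)$ has no non-zero sections, $\nabla$ is unique and $\nabla^p=0$. By Cartier descent there is a unique hyperbolic curve $X_1=C_1-D_1$ over $K$ with Frobenius twist $X_1^{(p)} \cong X$. Its structure sheaf is $(\ker \nabla)^{1/p}$.

The splitting embeds $\omega_C(D)$ in $\cE_C$. If $dP$ is non-zero on this subbundle then $h(P) \le \deg \cQ+O(1)$, and \eqref{eqn:height} holds. If not, then $P^* \circ \nabla=(d/dt) \circ P^*$. So $P^*$ sends $\ker \nabla$ into the kernel of $d/dt$ on $L$, which is $L^p$ because $\Lambda$ is perfect. Taking $p$-th roots, we lift $P$ along the Frobenius map $X_1 \to X$ to a point $P_1$ with the same residue field. For large $S$ this map extends to a finite map of models, so $P_1$ is integral. It pulls $\omega_C(D)$ back to $\omega_{C_1}(D_1)^{\otimes p}$, so
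\begin{equation}\label{eqn:drop}
h(P_1)=h(P)/p+O(1).
\end{equation}

Form $X_2,X_3,\dotsc$ in the same way, for as long as the sequences \eqref{eqn:KS} split. We check that only finitely many isomorphism classes occur. Suppose the process never stops. Then the moduli point of $(C,D)$ has coordinates in $\bigcap_i K^{p^i}=k$. As $k$ is finite, this point comes from a curve $X_*$ over $k$. The automorphism scheme of $X_*$ is finite \'etale, so $X$ is the twist of $X_*$ by a Galois cocycle of automorphisms. Choose a field $\F_{p^s} \supseteq k$ over which all automorphisms are defined. The $p^s$-power Frobenius endomorphism of $X_*$ commutes with the cocycle. Hence $X^{(p^s)} \cong X$, and $X_s \cong X$ by uniqueness.

We take $X,X_1,X_2,\dotsc$ as our list. If a point lifts indefinitely, then by \eqref{eqn:drop} one of its lifts has height at most $O(1)$, and so satisfies \eqref{eqn:height}. Otherwise its last lift satisfies \eqref{eqn:height}.
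\end{proof}

\section{Moving the branch points}\label{sec:branch}
In this section $\Omega \supseteq k$ is an algebraically closed field.

\begin{thm}\label{thm:branch}
Let $P$ be a point over $\Omega$ on a curve in the list, and let $N=N(P)$. Let $b_1,\dotsc,b_m \in B(\Omega)$ be the branch points of $\pi$, and let $\tau$ be the transcendence degree of $k(b_1,\dotsc,b_m)$ over $k$. Then
\[
\text{\emph{(a)}} \quad \tau \le m-\frac{N}{5n\mu}+O(1), \qquad
\text{\emph{(b)}} \quad \tau \le \left(\frac{n}{\mu}+\frac{5\mu}{p}\right)N+O(1).
\]
\end{thm}

The statement involves only the residue field of $P$, so we may assume \eqref{eqn:height}. Part (b) follows the approach of Arbarello and Cornalba \cite{AC} to families of singular curves in characteristic $0$. That approach breaks down in characteristic $p$ (see Tyomkin \cite{Tyomkin}), and the term $5\mu/p$ bounds the failure.

Let $\Gamma \subset V_\Omega$ be the image of $Y$, and let $\fD$ be the discriminant divisor of the finite flat map $\Gamma \to B_\Omega$. As $Y$ is the normalisation of $\Gamma$, we have $\fD \ge \pi_* R$.

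\begin{lem}\label{lem:hodge}
$N \le \deg \fD \le (\mu/\kappa)\, h(P)+O(1)$.
\end{lem}
\begin{proof}
Let $n'=\deg \pi$ and $H=K_V+\cD$, so that $H \cdot \Gamma=h(P) \ge -O(1)$. The class $\kappa \Gamma-n'H$ is orthogonal to a fibre. By the Hodge index theorem its square is at most $0$, which gives $\Gamma^2 \le 2n\,h(P)/\kappa+O(1)$. Also $K_V \cdot \Gamma \le h(P)$. By adjunction, $\deg \fD=\Gamma^2+K_V \cdot \Gamma-n'(2g_B-2)$.
\end{proof}

Adjoin the coordinates of the $b_j$ to the smallest field of definition of $\Gamma$ over $k$. Let $\Lambda \subseteq \Omega$ be the separable closure of the resulting finitely generated field. Then
\begin{equation}\label{eqn:der}
\tau \; \le \; \dim_\Lambda \Der_k(\Lambda).
\end{equation}
Although $\Lambda$ need not be perfect, the normalisation $Y_\Lambda$ of $\Gamma_\Lambda$ is smooth. To see this, note that $Y_\Lambda \to B_\Lambda$ has degree less than $p$, so it is tame with separable residue extensions. The ramification indices of $B_\Omega \to B_\Lambda$ are powers of $p$, so a ramified point stays ramified over $\Omega$. Hence every ramified point lies above some $b_j$ and is $\Lambda$-rational. A regular curve is smooth at its rational points, and at all unramified points $Y_\Lambda$ is \'etale over $B_\Lambda$. For the rest of this section we regard $Y$, $P$ and $\Xi$ as defined over $\Lambda$.

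Let $\cT$ be the kernel of $P^*\cE^\vee \to \pi^* T_B$. The map from $\cE^\vee$ to the pullback of $T_B$ is surjective over $U$, so its cokernel is killed by a fixed power of the ideal of $S$. Therefore $\cT$ is a line bundle with
\begin{equation}\label{eqn:degT}
\deg \cT=-h(P)+O(1).
\end{equation}
A $k$-derivation $\theta$ of $\Lambda(Y)$ gives a rational section $\theta P$ of $P^*\cE^\vee$, by the rule $df \mapsto \theta(P^*f)$. We extend each $\partial \in \Der_k(\Lambda)$ to $K_\Lambda$ by setting $\partial K=0$, and then uniquely to $\Lambda(Y)$. Then $\partial P$ is a rational section of $\cT$, which depends $\Lambda$-linearly on $\partial$. Say that $\partial$ \textbf{fixes} $b_j$ if it kills $k(b_j)$. This is automatic when $b_j$ lies over $S$. When $b_j$ lies over $U$ it means that $\partial \beta_j=0$, where $\beta_j=t(b_j)$.

\begin{lem}\label{lem:deform}
Let $\partial \in \Der_k(\Lambda)$.
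\begin{enumerate}[(i)]
\item The polar divisor of $\partial P$ is the part of $\Xi$ lying above those $b_j$ that $\partial$ does not fix.
\item If $\partial P=0$ then $\partial$ fixes each $b_j$ whose multiplicity in $\fD$ is less than $p$.
\item If $\partial P=0$ and $\partial$ fixes every $b_j$, then $\partial=0$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $y \in Y$ lie above the closed point $b \in B_\Lambda$. The derivation $\partial$ preserves the local ring $\OO_b$. If $b$ lies over $U$ and is not a branch point, then $\partial$ preserves $\OO_y$, and so $\partial P$ is regular at $y$.

In general, a derivation that preserves $\OO_b$ and kills a uniformiser $\varpi$ preserves both $\OO_y$ and its maximal ideal. This is because, \'etale locally, $\OO_y$ is obtained by adjoining a root of $\varpi$ of order prime to $p$. If $b$ lies over $S$, we apply this to $\partial$ with $\varpi \in K$. Then $\partial u/u \in \OO_y$ for every non-zero function $u$, so $\partial P$ is a regular section of $P^*\cE^\vee$ at $y$. If $b=b_j$ lies over $U$, we apply it to $\partial+(\partial \beta_j)\, d/dt$ with $\varpi=t-\beta_j$. Then
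\[
\partial P+(\partial \beta_j)\, dP/dt
\]
is regular at $y$. This proves (i).

Suppose $\partial P=0$. Let $\Spec A \subset V$ be an affine open set meeting $\Gamma$, and let $I \subset A \otimes_k \Lambda$ be the ideal of $\Gamma$. As $\partial$ kills $P^*A$, the ideal $I$ is stable under $1 \otimes \partial$. From a $k$-basis of $A$ select a subset giving a basis of $(A \otimes \Lambda)/I$, and express the other basis elements in terms of it. The coefficients generate the field of definition of $\Gamma$. By their uniqueness, they are killed by $\partial$. This gives (iii).

It also shows that $\fD$ is defined over the field $\ker \partial$. A point of $\fD$ with multiplicity prime to $p$ is then separable over $\ker \partial$, and so is fixed by $\partial$. This gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:branch}]
(a) If $\deg \cT \ge 0$ then $N=O(1)$ by \eqref{eqn:degT} and Lemma~\ref{lem:hodge}, and the bound $\tau \le m$ suffices. So suppose $\deg \cT<0$. At least $\deg(\Xi)/n$ of the $b_j$ lie below a point of $\Xi$. Choose a set $J$ of such $b_j$, as large as possible subject to $n \cdot \# J<-\deg \cT$. By \eqref{eqn:degT}, \eqref{eqn:height} and Lemma~\ref{lem:hodge},
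\[
\# J \; \ge \; \frac{\min\{\deg \Xi,\, h(P)\}}{n}-O(1) \; \ge \; \frac{h(P)}{5\kappa n}-O(1) \; \ge \; \frac{N}{5n\mu}-O(1).
\]
Suppose $\partial$ fixes all the $b_j$ outside $J$. By Lemma~\ref{lem:deform}(i), the polar divisor of $\partial P$ has degree at most $n \cdot \# J<-\deg \cT$. Hence $\partial P=0$. By (i) again $\partial$ fixes the points of $J$, so $\partial=0$ by (iii). Fixing a branch point is at most one linear condition. Thus $\dim \Der_k(\Lambda) \le m-\# J$, and (a) follows from \eqref{eqn:der}.

(b) Consider the linear map $\Der_k(\Lambda) \to H^0(Y,\cT(\Xi))$ given by $\partial \mapsto \partial P$. By Lemma~\ref{lem:deform}(ii) and (iii), its kernel has dimension at most
\[
\deg(\fD)/p \; \le \; 5\mu N/p+O(1).
\]
Let $d=\deg \cT(\Xi)$. Then $d \le N-h(P)+O(1) \le (1-\kappa/\mu)N+O(1)$, and $Y$ has genus $g_Y=N/2+O(1)$. By Riemann--Roch and Clifford's theorem,
\[
h^0(\cT(\Xi)) \; \le \; \max\{0,\; d/2+1,\; d+1-g_Y\} \; \le \; nN/\mu+O(1).
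\]
Adding the two bounds gives (b).
\end{proof}

\section{Counting branch divisors}\label{sec:count}
We pass from dimensions to point counts by B\'ezout's inequality. Glas \cite{Glas} uses the same device to count $\F_q(t)$-points on Fano varieties.

\begin{lem}\label{lem:bezout}
Let $W \subseteq \Aff^M_{\kbar}$ be an open subset of the zero set of some polynomials of degree at most $d$. If the image of $W$ under a coordinate projection has dimension at most $\tau$, then this image contains at most $d^M q^\tau$ points with coordinates in $k$.
\end{lem}
\begin{proof}
The degrees of the components of the zero set sum to at most $d^M$, and projection does not increase degrees \cite{Heintz}. An irreducible affine variety over $\kbar$ of degree $e$ and dimension $\tau'$ has at most $eq^{\tau'}$ points with coordinates in $k$. This follows by induction, on intersecting it with the $q$ rational level sets of a non-constant coordinate.
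\end{proof}

Write $m(L)$ for the degree of the reduced branch divisor of $L/K$.

\begin{prop}\label{prop:count}
There is a constant $A=A(n,\kappa) \ge 1$ with the following property. The number of degree $n$ extensions $L/K$ with $N(L)=N$ and $m(L)=m$ over which $\cX$ has a new point is $O(A^N q^{\tau})$, where
\[
\tau=\min\left\{ m-\frac{N}{5n^2\mu}, \; \left(\frac{n}{\mu}+\frac{5\mu}{p}\right)N \right\}.
\]
\end{prop}
\begin{proof}
In this proof ``bounded'' means bounded in terms of $n$ and $\kappa$ only, and $c_1,c_2,c_3$ are bounded constants. By Proposition~\ref{prop:height}, we may replace $X$ by a curve in the list and suppose that $L=K(P)$ with $h(P) \le 5\kappa N+O(1)$.

Embed $C$ in $\PP^s$ by $\omega_C^{\otimes 3}$ if $r=0$, and by $\OO_C((2g+1)D)$ if $r>0$. In the second case take the first coordinate to be the function $1$, and take $S$ so large that the other coordinates give a closed immersion $\cX \to \Aff^s_U$. Both $s$ and the degree $e$ of $C$ are bounded, and $C$ is cut out by forms of degree $e$. Let $\cG$ be the pullback of $\OO(1)$ under the map $Y \to \PP^s$ defined by $P$. Then $\deg \cG \le (e+1)h(P)+O(1) \le c_1N+O(1)$.

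\smallskip
\emph{Step 1: encoding $L$ and $P$.} We work on $Y_{\kbar}$, which may be disconnected. Choose an effective divisor $H$ on $B$, supported on $S$, with
\[
\deg \cG+N+2g_B \; \le \; \deg H \; \le \; c_2N+O(1).
\]
If $r>0$ we also require $H$ to dominate the pushforward of the common polar divisor of the affine coordinates of $P$. That divisor lies over $S$ and has degree $\deg \cG$. If $r=0$, Riemann--Roch gives an injection $\cG \to \OO(\pi^*H)$. In either case
\[
P=(x_0:\dotsb:x_s), \qquad x_i \in H^0(Y_{\kbar},\pi^*H),
\]
with $x_0=1$ if $r>0$.

Let $b \in B(\kbar)$, and trivialise $\OO(H)$ near $b$. By Riemann--Roch, $H^0(Y_{\kbar},\pi^*H)$ surjects onto the ring of functions on the fibre $\pi^*b$. This ring is a product of rings $\kbar[z]/z^i$. So a general section generates $\pi_*\OO_Y$ as an algebra near $b$. We can therefore choose sections $z_1$, $z_2$, each generating $L \otimes_k \kbar$, such that at every $b$ at least one of them generates $\pi_*\OO_Y$.

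For $y \in \{z_1,z_2,x_0,\dotsc,x_s\}$ let $f_y$ be the characteristic polynomial of $y$ over $K_{\kbar}$. Its coefficient in degree $n-j$ lies in $H^0(jH)$. Let $\delta_i \in H^0(n(n-1)H)$ be the discriminant of $f_{z_i}$. The discriminant of an order multiplies the maximal order into it. Hence $\delta_1 y=g_y(z_1)$, where $g_y$ is a polynomial of degree less than $n$ with coefficients in $H^0(n^2H)$.

Finally, let $F \in H^0(B,\cL)$ cut out the reduced branch divisor, and let $\Delta \in H^0(B,\cM)$ cut out the discriminant divisor. Here $\cL$ and $\cM$ are line bundles of degrees $m$ and $N$. These bundles and sections are defined over $k$. There are sections $J_1,\dotsc,J_4$ of the appropriate line bundles such that
\begin{equation}\label{eqn:divide}
\delta_1=\Delta J_1, \qquad \delta_2=\Delta J_2, \qquad \Delta=FJ_3, \qquad F^n=\Delta J_4 .
\end{equation}
The number of possibilities for $(H,\cL,\cM)$ is at most polynomial in $N$, and so is $O(2^N)$. We fix one of them.

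\smallskip
\emph{Step 2: the parameter space.} Regard $F$, $\Delta$, the $J_i$ and the coefficients of the $f_y$ and $g_y$ as unknowns. They range over an affine space $\Aff^M$ with $M \le c_3N+O(1)$. Let $\zeta$ run through the roots of $f_{z_1}$. We impose \eqref{eqn:divide}, together with the equations
\begin{itemize}[leftmargin=5mm]
\item $\prod_\zeta (\delta_1 u-g_y(\zeta))=\delta_1^n f_y(u)$ for each $y$, where $u$ is an indeterminate;
\item $\Phi(g_{x_0},\dotsc,g_{x_s}) \equiv 0 \pmod{f_{z_1}}$ for each form $\Phi$ of degree $e$ vanishing on $C$;
\item $g_{x_0}=\delta_1$, if $r>0$.
\end{itemize}
These are polynomial identities of bounded degree with coefficients in $K$. On expanding in a $k$-basis of $K$, they become equations of bounded degree on $\Aff^M$. Let $W$ be the part of their zero set on which
\begin{enumerate}[(i)]
\item $\delta_1\delta_2 \ne 0$, and the vectors $(g_{x_i}(\zeta))_i$ define $n$ distinct points of $\PP^s$;
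\item for every $b \in B$ there is $i \in \{1,2\}$ such that $J_i(b) \ne 0$ and the curve $f_{z_i}=0$, in the total space of $\OO(H)$, is smooth above $b$.
\end{enumerate}
Condition (i) is open. So is (ii), because the locus where it fails at $b$ is closed in $B \times \Aff^M$ and $B$ is proper. The data of Step 1 give a point of $W(\kbar)$.

\smallskip
\emph{Step 3: the count.} Take a point of $W(\Omega)$, with $\Omega$ algebraically closed. It defines an \'etale algebra $K_\Omega[u]/f_{z_1}$ containing elements $y=g_y(u)/\delta_1$ with characteristic polynomials $f_y$. In particular the $x_i$ are integral over $U$. By the equations and (i), each factor of this algebra is the residue field of a point of $\cX$ over $\Omega$. By (ii), the discriminant divisor of the algebra is the divisor of $\Delta$, which has degree $N$. By \eqref{eqn:divide}, its branch points are exactly the zeros of $F$, and there are at most $m$ of them.

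Some factor has discriminant of degree at least $N/n$. Apply Theorem~\ref{thm:branch}(a) to that factor, allowing each remaining branch point to add $1$ to the transcendence degree. Separately, sum Theorem~\ref{thm:branch}(b) over all the factors. We find that the zeros of $F$ generate a field of transcendence degree at most $\tau+O(1)$. They determine $F$ up to a scalar.

Applying this to the generic points of $W$ shows that the projection of $W$ to the $F$-coordinates has dimension at most $\tau+O(1)$. Lemma~\ref{lem:bezout} now bounds the number of branch divisors. The tame fundamental group of the complement in $B$ of a reduced divisor of degree $m$ is topologically generated by $2g_B+m+1$ elements \cite[Expos\'e XIII]{SGA1}. So each divisor arises from at most $(n!)^{2g_B+m+1}$ fields. As $m \le N$, the proposition follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:large}}\label{sec:large}
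In characteristic $0$, Vojta \cite{Vojta} bounds the height by $2+\varepsilon$ times the discriminant. This fails in characteristic $p$ \cite{KTV}. We shall use Vojta's construction to show that the offending points lift to covers, without any change in their residue fields.

Let $Z$ be a regular projective integral curve over $K$, not necessarily smooth, with a finite map to $C$. Let $\cP$ be a set of closed points of $Z$ of degree at most $n$, lying above integral points of $\cX$. The curve $Z$ has a smooth projective model over $k$. Using it, each line bundle $\cL$ on $Z$ gives a height $h_\cL(Q)=\deg Q^*\cL$, defined up to $O(1)$. We write $N(Q)=N(K(Q))$, and take degrees on $Z$ over $K$. Say that $\cP$ has \textbf{slope at most $\lambda$} if
\[
h_\cL(Q) \; \le \; (\lambda+\varepsilon) \deg(\cL)\, N(Q)+O(1) \qquad (Q \in \cP)
\]
for every $\varepsilon>0$ and every ample $\cL$. Heights for ample bundles are bounded below, so it suffices to check this for one $\cL$. Consequently, lifting $\cP$ through a cover of degree $d$, with the same residue fields, divides its slope by $d$.

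\begin{lem}\label{lem:lift}
Apart from finitely many points, $\cP$ is the union of a set of slope at most $3/\kappa$ and of finitely many sets that lift, with the same residue fields, to covers $Z' \to Z$ of degree at least $2$. Each $Z'$ is again regular, projective and integral.
\end{lem}
\begin{proof}
Let $E$ be the reduced preimage of $D$, and choose the model of $Z$ so that the closure of $E$ is smooth. The bundle $\cE_Z=\Omega^1_{Z/k}(\log E)$ has rank $2$, and its determinant is $\omega_{Z/K}(E)$. Let $d$ be its degree.

We may suppose $\cP$ is non-empty. Then $Z$ has a point with separable residue field, so it is geometrically reduced. Passing to the normalisation of $Z_{\overline{K}}$, and to the reduced preimage of $E$, cannot increase the degree of $\omega(E)$. Each component of the resulting punctured curve is a finite cover of $X_{\overline{K}}$. By Riemann--Hurwitz, $d \ge \kappa$.

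The bundle $\Sym^{3j}\cE_Z \otimes (\det \cE_Z)^{-j}$ has rank $3j+1$ and degree $(3j+1)jd/2$. For large $j$ it has a non-zero section $\sigma$, by Riemann--Roch. The derivative of $Q \in \cP$ defines a point $Q'$ of $\PP(\cE_Z)$ with the same residue field $L$. As in \eqref{eqn:taut}, the image of the derivative has degree at most $N(Q)+O(1)$. So if $\sigma(Q') \ne 0$ then $h_{\det \cE_Z}(Q) \le 3N(Q)+O(1)$. These points form a set of slope at most $3/\kappa$.

With finitely many exceptions, each remaining $Q'$ lifts to the normalisation of one of the components of $\sigma=0$ that dominate $Z$. Components of degree at least $2$ over $Z$ are as required.

Consider a component of degree $1$ containing infinitely many $Q'$. It corresponds to a line subbundle of $\cE_Z^\vee$, spanned generically by a $k$-derivation $\nabla$ of $F=K(Z)$. At all but finitely many of these $Q$, the derivation $\nabla$ is regular and $Q^* \circ \nabla$ is a non-zero multiple of $(d/dt) \circ Q^*$. Then $\nabla$ preserves the maximal ideal at $Q$, and so does $\nabla^p$. Both induce elements of $\Der_k(L)$, which has dimension $1$. Hence $\nabla \wedge \nabla^p$ vanishes at infinitely many points, and $\nabla^p \in F\nabla$.

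By Jacobson's correspondence \cite[Chapter IV]{Jacobson}, the field $F_0=\ker \nabla$ has index $p$ in $F$. As $[F:F^p]=p^2$, the extension $F_0^{1/p}/F$ has degree $p$. Let $Z'$ be the normalisation of $Z$ in it. The local ring of $Z'$ above $Q$ is $(\OO_{Z,Q} \cap F_0)^{1/p}$. Since $Q^*$ maps $\OO_{Z,Q} \cap F_0$ into $L^p$, the residue field of this ring is $L$.
\end{proof}

The next lemma is an application of the determinant method of Bombieri and Pila \cite{BP} and Heath-Brown \cite{HB}. What matters is that the exponent is independent of $Z$.

\begin{lem}\label{lem:det}
If $\cP$ has slope at most $\lambda>0$, then the number of $Q \in \cP$ with $N(Q) \le N$ is $O(q^{16n^4\lambda N})$.
\end{lem}
\begin{proof}
We may suppose $\cP$ is non-empty. Then $K'=H^0(Z,\OO_Z)$ has degree at most $n$ over $K$, and $Z$ is geometrically integral over $K'$. Take a very ample $\cL$ of large degree $d$, and a $K'$-basis $\sigma_1,\dotsc,\sigma_\nu$ of its sections. By Riemann--Roch we may arrange that $\nu \ge 2n$ and $d \le 2n\nu$.

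Fix a place $v$ of $K$. The field $K_v$ has finitely many extensions $M$ of degree at most $n$, as they are tame. Each $Q$ gives a point of $Z(M)$ for some such $M$, which we fix. As $Z$ is regular and $M/K$ is separable, $Z(M)$ lies in the smooth locus. It is therefore a compact analytic manifold of dimension $1$. Cover it by finitely many closed discs, on each of which the embedding $K' \to M$ is constant and the $\sigma_i$ are given by convergent power series without common zeros. For $0<\eta<1$, divide these into $O(\eta^{-n})$ discs of radius at most $\eta$ with respect to $\lvert \cdot \rvert_v$.

Suppose one small disc contains more than $d$ of our points. A non-zero section of $\cL$ on $Z \otimes_{K'} M$ has at most $d$ zeros. So among these points there are $Q_1,\dotsc,Q_\nu$ with $\Theta=\det(\mathbf{x}_1,\dotsc,\mathbf{x}_\nu) \ne 0$, where $\mathbf{x}_j \in K(Q_j)^\nu$ represents $(\sigma_i(Q_j))_i$.

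Let $F \subset M$ be the compositum of the $K(Q_j)$. For a $K$-embedding $\iota : F \to \overline{K}_v$, let $a=a(\iota)$ be the number of $j$ for which $\iota$ is the identity on $K(Q_j)$. Expand $\iota\Theta$ along these $a$ columns. Each $a \times a$ minor is an alternating power series in the local parameters of the $a$ points, and so is divisible by their Vandermonde determinant. Therefore
\[
\lvert \iota \Theta \rvert_v \; \le \; O(\eta^{a(a-1)/2}) \prod_j \lVert \iota \mathbf{x}_j \rVert_v .
\]
At every other place the same holds with the first factor replaced by $1$. The mean of $a(\iota)$ is at least $\nu/n$. By convexity, the mean of $a(a-1)/2$ is at least $\nu^2/(4n^2)$. The product formula now gives
\[
\frac{\nu^2}{4n^2} \log_q(1/\eta) \; \le \; \sum_j \frac{h_\cL(Q_j)}{[K(Q_j):K]}+O(1) \; \le \; 2\lambda d \nu N+O(1).
\]
Hence $\log_q(1/\eta) \le 16n^3\lambda N+O(1)$. If we choose $\eta$ just too small for this to hold, then every small disc contains at most $d$ of our points.
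\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
By Proposition~\ref{prop:height}, every field to be counted is the residue field of a point in one of finitely many sets of slope at most $5$. Choose $j$ with $5/2^j \le 3/\kappa$. Apply Lemma~\ref{lem:lift} to these sets, then to the lifted sets, and so on, $j$ times in all. Each lift at least halves the slope. So all but finitely many of the fields are residue fields of points in finitely many sets of slope at most $3/\kappa$. Now apply Lemma~\ref{lem:det}.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:group}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\kappa \ge 48n^4/\varepsilon$ we apply Theorem~\ref{thm:large}. This leaves finitely many values of $\kappa$. Choose $p_0>n$ so that $5\mu/p_0 \le \varepsilon/2$ and $2A(n,\kappa) \le p_0^{\varepsilon/2}$ for all of them. There are at most $2^N$ values of $m \le N$, and $q \ge p_0$. So Proposition~\ref{prop:count} gives $O(q^{(n/\mu+\varepsilon)N})$ fields with $N(L)=N$. Summing over $q^N \le T$ gives the theorem.
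\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:group}]
Let $\kappa_0=96n^5$ and $\delta=1/(10n^2(\kappa_0+2n))$. If $\kappa \ge \kappa_0$ then Theorem~\ref{thm:large} gives the exponent $1/(2n)$, which is at most $1/a(G)-\delta$. Choose $q_0$ so that $2A(n,\kappa) \le q_0^{\delta}$ for all $\kappa<\kappa_0$. A tame extension with group $G$ satisfies $m(L) \le N(L)/a(G)$. So for $\kappa<\kappa_0$, Proposition~\ref{prop:count} gives $O(q^{(1/a(G)-\delta)N})$ such fields with $N(L)=N$. Again we sum over $N$.
\end{proof}

For Corollary~\ref{cor:main} we need a lower bound on the size of the family. The following is a crude form of an argument of Ellenberg and Venkatesh \cite{EV}.

\begin{lem}\label{lem:lower}
A degree $n$ family whose list of groups includes $S_n$ has $\gg T^{1/2}$ members with $\lvert \Delta_L \rvert \le T$, for large $T$.
\end{lem}
\begin{proof}
Add unramified local conditions at further places, one for each cycle type. These force the Galois group to be $S_n$. By Krasner's lemma, all the local conditions hold for $K[u]/f$ provided the monic polynomial $f$ lies in a suitable congruence class. Choose another place $\infty$, and let $H$ be a large multiple of it, of degree $d$. By Riemann--Roch the congruence class contains $\gg q^{dn(n+1)/2}$ polynomials
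\[
f=u^n+a_1u^{n-1}+\dotsb+a_n, \qquad a_i \in H^0(B,iH).
\]
Each defines a field $L$ in the family with $N(L) \le n(n-1)d$. A root of $f$ lies in $H^0(Y,\pi^*H)$, which has at most $q^{nd+n}$ elements. So there are $\gg q^{dn(n-1)/2}$ distinct fields.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Take $\varepsilon=1/(8n+4)$ in Theorem~\ref{thm:main}. The exponent is then at most $1/2-\varepsilon$, and we compare with Lemma~\ref{lem:lower}.
\end{proof}

Corollary~\ref{cor:group} uses the following part of \cite[Theorem 1.1.1]{LL}.

\begin{theorem}[Landesman and Levy]
Let $G \subseteq S_n$ be transitive, with $n \ge 2$. Let $q$ be coprime to $\# G$ and sufficiently large in terms of $G$. For large $T$, there are $\gg T^{1/a(G)}$ extensions of $\F_q(t)$ with group $G$ whose discriminant over $\F_q[t]$ has norm at most $T$.
\end{theorem}

\begin{proof}[Proof of Corollary~\ref{cor:group}]
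By tameness the place at infinity changes the norm of the discriminant by a bounded factor. For each group $G$ in the list defining the family, compare the lower bound above with Theorem~\ref{thm:group}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:modular}]
Suppose $X_0(M)$ has genus at least $2$. The elliptic curve and its subgroup give a non-constant point of $X_0(M)(L)$. There is no such point over $\F_q(t)$, and $L/K$ has no intermediate fields, so this point is new. Moreover $X_0(M)$ is dominated over $\kbar$ by a curve of gonality at most $n$, so it has gonality at most $n$. By a theorem of Poonen \cite{Poonen}, for fixed $p$ this leaves finitely many $M$ prime to $p$. Apply Corollary~\ref{cor:main} to each of them.
\end{proof}

\noindent \textbf{Remark.} Let $K=\F_q(t)$, $S=\{\infty\}$ and $p>n \ge 3$. Consider the polynomials
\[
(u-2)^n+t\,u(u-1)\,w(u),
\]
where $w \in \F_q[t][u]$ has degree at most $n-3$ in $u$ and less than $d$ in $t$, and $t \nmid w(2)$. There are $\gg q^{(n-2)d}$ of them. They are irreducible by Eisenstein's criterion, and their roots $u$ have both $u$ and $1-u$ units. The fields they define have $N(L) \le (2n-2)d+O(1)$, and each field contains $O(d^{n-1})$ units of height at most $d$. So for the unit equation $\New(n,T) \gg T^{(n-2)/(2n-2)-\varepsilon}$. This should be compared with the exponent $n/(2n+1)+\varepsilon$ of Theorem~\ref{thm:main}.

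\section{Suggested Future Projects}\label{sec:future}
\begin{enumerate}[(I),leftmargin=9mm]
\item The factor $A^N$ in Proposition~\ref{prop:count} is the only reason that $q$ must be large in Theorem~\ref{thm:group}. Replacing it by $q^{o(N)}$ would give that theorem for every $K$ with $p>n$.
\item Theorem~\ref{thm:group} proves Conjecture~\ref{conj} for any family of $G$-extensions having at least $T^{1/a(G)-o(1)}$ members up to $T$. Such a lower bound, for general $K$ and with local conditions, is all that is needed to extend Corollary~\ref{cor:group}.
\item Over number fields the role of Proposition~\ref{prop:height} is played by Vojta's height inequality for curves. It would be very interesting to find an arithmetic substitute for Theorem~\ref{thm:branch}.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AC} E. Arbarello and M. Cornalba, \emph{Su una congettura di Petri}, Comment. Math. Helv. 56 (1981), 1--38.

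\bibitem{BT} M. Barcau and G. C. \c{T}urca\c{s}, \emph{Quadratic fields and new points on curves}, arXiv:2612.34903.

\bibitem{BP} E. Bombieri and J. Pila, \emph{The number of integral points on arcs and ovals}, Duke Math. J. 59 (1989), 337--357.

\bibitem{EV} J. S. Ellenberg and A. Venkatesh, \emph{The number of extensions of a number field with fixed degree and bounded discriminant}, Ann. of Math. 163 (2006), 723--741.

\bibitem{Glas} J. Glas, \emph{Linear growth and moduli spaces of rational curves}, arXiv:2505.07645.

\bibitem{Granville} A. Granville, \emph{Rational and integral points on quadratic twists of a given hyperelliptic curve}, Int. Math. Res. Not. (2007), Art. ID 027.

\bibitem{SGA1} A. Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental (SGA 1)}, Lecture Notes in Math. 224, Springer, 1971.

\bibitem{HB} D. R. Heath-Brown, \emph{The density of rational points on curves and surfaces}, Ann. of Math. 155 (2002), 553--595.

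\bibitem{Heintz} J. Heintz, \emph{Definability and fast quantifier elimination in algebraically closed fields}, Theoret. Comput. Sci. 24 (1983), 239--277.

\bibitem{Jacobson} N. Jacobson, \emph{Lectures in Abstract Algebra III}, Van Nostrand, 1964.

\bibitem{Katz} N. M. Katz, \emph{Nilpotent connections and the monodromy theorem}, Publ. Math. IH\'ES 39 (1970), 175--232.

\bibitem{KS} M. Khawaja and S. Siksek, \emph{New algebraic points on curves}, arXiv:2511.15635.

\bibitem{KS2} M. Khawaja and S. Siksek, \emph{New algebraic points on curves II}, arXiv:2612.18897.

\bibitem{Kim} M. Kim, \emph{Geometric height inequalities and the Kodaira--Spencer map}, Compositio Math. 105 (1997), 43--54.

\bibitem{KTV} M. Kim, D. S. Thakur and J. F. Voloch, \emph{Diophantine approximation and deformation}, Bull. Soc. Math. France 128 (2000), 585--598.

\bibitem{LL} A. Landesman and I. Levy, \emph{Homological stability for Hurwitz spaces and applications}, arXiv:2503.03861.

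\bibitem{MD} M. Martin-Deschamps, \emph{Propri\'et\'es de descente des vari\'et\'es \`a fibr\'e cotangent ample}, Ann. Inst. Fourier 34 (1984), 39--64.

\bibitem{MR} B. Mazur and K. Rubin, \emph{Diophantine stability}, with an appendix by M. Larsen, Amer. J. Math. 140 (2018), 571--616.

\bibitem{MT} D. Mocanu and G. C. \c{T}urca\c{s}, \emph{New algebraic points on covers of elliptic curves}, arXiv:2610.08753.

\bibitem{Poonen} B. Poonen, \emph{Gonality of modular curves in characteristic $p$}, Math. Res. Lett. 14 (2007), 691--701.

\bibitem{Szpiro} L. Szpiro, \emph{Propri\'et\'es num\'eriques du faisceau dualisant relatif}, Ast\'erisque 86 (1981), 44--78.

\bibitem{Tyomkin} I. Tyomkin, \emph{On Zariski's theorem in positive characteristic}, arXiv:1103.3180.

\bibitem{Vojta} P. Vojta, \emph{On algebraic points on curves}, Compositio Math. 78 (1991), 29--36.

\end{thebibliography}
\end{document}
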